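\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Undecidability of phase transitions for hard-sphere mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a mixture of non-additive hard spheres in $\R^d$, $d\geq2$, has a phase transition, that is, more than one Gibbs measure at some activity. This holds already for finitely many species with rational exclusion distances and a common activity. If random sizes are allowed, neither the presence nor the absence of a phase transition is semi-decidable. Hence no algorithmically verifiable criterion captures all non-negative pair potentials with a unique Gibbs measure at every activity, even among isotropic potentials of finite range. We also show that it is undecidable whether two mixtures have the same Mayer series. The proofs use a hidden parity symmetry that only a finished computation of a Turing machine can break. They require no crystalline order.
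\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gibbs point process with a non-negative pair potential of finite range is unique when the activity is small, and much work has gone into finding out how far uniqueness extends. Jansen~\cite{jansen} proved a sufficient condition on general spaces by cluster expansions and compared it with conditions coming from percolation. Larger regions have since been obtained from the random connection model~\cite{bl}, from tree recursions~\cite{mp}, and from spectral gaps~\cite{gobel}. For some potentials the last method gives uniqueness at all activities. Non-uniqueness is known for the Widom--Rowlinson model and its relatives~\cite{ruelle,cck,gh}, for saturated interactions~\cite{drc}, and for hard disks in the hyperbolic plane~\cite{bmp}. One may hope that the two lines of work will meet in a condition that can be checked from the potential and is necessary and sufficient for the absence of a phase transition.

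Our first main result is that no such condition exists. We work with non-additive hard spheres, whose only interaction is a minimal distance depending on the two particles. From a Turing machine we compute a mixture that has a unique Gibbs measure at every activity if the machine runs forever, and several Gibbs measures at all large activities if it halts (Theorem~\ref{thm:poly}). A second construction, with finitely many kinds of particles, has a phase transition if and only if the machine runs forever (Theorem~\ref{thm:finite}). Our second main result lies within the domain of cluster expansions: every Mayer coefficient is a finite sum of explicit integrals, but equality of two Mayer series is undecidable (Theorem~\ref{thm:mayer}).

The mixtures are artificial. They have many species, and the proofs use exact equalities between their parameters. The results limit what general criteria can achieve. They do not settle the central open problem of the subject, whether identical hard spheres in $\R^3$ have a phase transition.

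The closest precedents concern lattice systems. Undecidability is known for tilings~\cite{berger}, for spectral gaps and zero-temperature phase diagrams of quantum spin systems~\cite{cpw,bcw}, and, by work of Kurdyumov and Toom, for the ergodicity of probabilistic cellular automata~\cite{toom}. From the last of these we borrow the idea that halting computations, however rare, can remove a phase. Two difficulties are particular to our setting. There is no lattice on which to compute. Moreover, a non-negative potential can never force a particle to be present, so broken computations are far more frequent than complete ones.

Here is how we deal with them. A dilute gas of \emph{tile particles} forms finite flexible molecules, and exclusion alone makes these molecules locally isomorphic to a square grid. Each bond carries a sign, and the signs at each tile particle have product $+1$. This is the parity construction of Tseitin~\cite{tseitin} and of Cai, F\"urer and Immerman~\cite{cfi}; see~\cite{mr} for a related undecidability theorem on homomorphism counts. A sign fed into a molecule can be reversed at no cost as long as the molecule has a loose end. Broken computations therefore cancel exactly, and only the record of a halting computation notices the sign. We couple this sign to the colors of a Widom--Rowlinson gas, on which it acts as an external field that vanishes if and only if the machine runs forever. The field has no computable lower bound, so we need a uniqueness proof that works for arbitrarily weak fields.

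Section~\ref{sec:main} states the results. Section~\ref{sec:mol} constructs the molecules and treats the Mayer series. Sections~\ref{sec:recolor} and~\ref{sec:unique} prove coexistence and uniqueness for an auxiliary mixture with several activities, and Section~\ref{sec:depletion} passes to a single activity. Appendix~\ref{app:wang} recalls how tiles simulate a machine.

\section{Main results}\label{sec:main}

\subsection{Setting}
Fix $d\geq2$. Let $\M$ be a compact space of marks with a finite measure $\nu$, and put $\X=\R^d\times\M$. For a bounded activity $z:\M\to\R_+$ let $\lambda_z(\dd x\,\dd m)=z(m)\,\dd x\,\nu(\dd m)$. The interaction is given by a symmetric \emph{exclusion distance} $\sigma:\M^2\to[0,1]$. Two particles $(x,m)$ and $(x',m')$ are \emph{compatible} if $|x-x'|\geq\sigma(m,m')$. The pair potential is $0$ for compatible pairs and $\infty$ otherwise, so it is non-negative and invariant under all isometries of $\R^d$. A configuration, i.e., a locally finite counting measure $\eta$ on $\X$, is \emph{admissible} if its particles are pairwise compatible.

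The set $\mathscr G(z)$ of Gibbs measures consists of the probability measures $\PP$ on admissible configurations such that
\begin{equation}\label{eq:gnz}\tag{GNZ}
\EE\Bigl[\int_\X F(x,\eta)\,\dd\eta(x)\Bigr]=\int_\X\EE\bigl[F(x,\eta+\delta_x)\one_{\{\eta+\delta_x\text{ admissible}\}}\bigr]\,\dd\lambda_z(x)
\end{equation}
for all measurable $F\geq0$. Equivalently~\cite{nz}, given the configuration $\xi$ outside a bounded Borel set $W\subset\X$, the particles in $W$ form a Poisson process of intensity $\lambda_z$ conditioned on admissibility of the whole configuration. We denote this conditional law by $\PP_W^\xi$, and omit $\xi$ if it is empty.

We use three standard facts. First, the factorial moment measures of Gibbs measures are bounded by the powers of $\lambda_z$. Second, if $W_n\uparrow\X$, then $\PP_{W_n}^{\xi_n}$ has a subsequence that converges on local events to a Gibbs measure; compare~\cite[Appendix~B]{jansen}. Third, since $\PP^\xi_W(\eta(W)=0)\geq\e^{-\lambda_z(W)}$, every event $F$ determined by the particles outside $W$ satisfies
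\begin{equation}\label{eq:void}
\PP(F)\leq\e^{\lambda_z(W)}\,\PP\bigl(F\cap\{\eta(W)=0\}\bigr).
\end{equation}

Two classes of models serve as input for algorithms.
\begin{itemize}
\item In a \emph{finite mixture}, $\M$ is a finite set $S$ of species, $\nu$ is the counting measure, and $\sigma$ is a rational matrix.
\item In a \emph{polydisperse mixture}, each particle also has a size $u\in[0,1]$ with $u^d$ uniformly distributed. Thus $\M=S\times[0,1]$, and $\nu$ is the product of the counting measure and $d\,u^{d-1}\dd u$. The exclusion distance is
\[
\sigma\bigl((s,u),(s',u')\bigr)=\sigma_0(s,s')+\sigma_1(s,s')\,u+\sigma_1(s',s)\,u'
\]
with non-negative rational matrices $\sigma_0$ and $\sigma_1$.
\end{itemize}
In this section the activity is one number $z>0$, common to all marks. As in~\cite{bmp}, a mixture \emph{has a phase transition} if $\#\mathscr G(z)\geq2$ for some $z$. Turing machines are deterministic and start on the empty tape.

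\subsection{Phase transitions and the halting problem}

\begin{theorem}\label{thm:poly}
There is an algorithm that computes from a Turing machine $T$ a polydisperse mixture with the following properties.
\begin{enumerate}
\item[(a)] If $T$ does not halt, then $\#\mathscr G(z)=1$ for all $z>0$.
\item[(b)] If $T$ halts, then $\#\mathscr G(z)\geq2$ for all sufficiently large $z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:finite}
There is an algorithm that computes from a Turing machine $T$ two finite mixtures with the following properties.
\begin{enumerate}
\item[(a)] For the first, $\#\mathscr G(z)=1$ for all $z>0$ if $T$ halts. Otherwise $\#\mathscr G(z)\geq2$ for exactly one $z$.
\item[(b)] For the second, and for every $z\geq1$, we have $\#\mathscr G(z)=1$ if and only if $T$ halts.
\end{enumerate}
\end{theorem}

The machines that do not halt form a set that is not recursively enumerable. This gives the following consequence.

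\begin{cor}
None of the following sets is recursively enumerable, and in particular none is decidable:
\begin{enumerate}
\item[(i)] the polydisperse mixtures without a phase transition;
\item[(ii)] the finite mixtures with a phase transition;
\item[(iii)] the finite mixtures with several Gibbs measures at all large activities.
\end{enumerate}
\end{cor}

By (i), any correct algorithm for certifying uniqueness at all activities misses some mixtures, even if it may run for an unlimited time. By (ii), the same is true of finite-volume criteria for the existence of a phase transition. One may also take for $T$ a machine that searches for a contradiction in ZFC. If ZFC is consistent, the mixture of Theorem~\ref{thm:poly} then has no phase transition, and by G\"odel's second incompleteness theorem this cannot be proven in ZFC.

\subsection{Mayer series}
Let $\Xi_\Lambda(z)$ be the grand-canonical partition function of a finite mixture in a bounded region $\Lambda\subset\R^d$, with empty boundary conditions. Along growing cubes, the coefficient of $z^n$ in $|\Lambda|^{-1}\log\Xi_\Lambda(z)$ converges to the Mayer coefficient $b_n$, and $\sum_nb_nz^n$ converges to the pressure for small $z$; see~\cite{jansen}.

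\begin{theorem}\label{thm:mayer}
There is an algorithm that computes from a Turing machine $T$ two finite mixtures with the following properties. If $T$ does not halt, their partition functions agree for all $\Lambda$ and $z$. If $T$ halts, their Mayer series are different.
\end{theorem}

Theorem~\ref{thm:mayer} needs only the molecules and is proven first. Theorems~\ref{thm:poly} and~\ref{thm:finite} are deduced in Section~\ref{sec:depletion} from Propositions~\ref{prop:coex} and~\ref{prop:unique}.

\section{Molecules and signs. Mayer coefficients}\label{sec:mol}

A \emph{Wang tile} is a square with a label on each of its south, north, west and east sides. Fix a special label $\omega$. A \emph{framed rectangle} is a finite rectangular array of Wang tiles in which adjacent sides have equal labels and $\omega$ appears exactly on the outer sides.

\begin{lemma}\label{lem:wang}
From $T$ one can compute a finite set of Wang tiles that admits a framed rectangle if and only if $T$ halts. Exactly one of the tiles, the \emph{corner}, has $\omega$ on both its south and west sides.
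\end{lemma}

This is classical; a proof is in Appendix~\ref{app:wang}.

We now define the \emph{auxiliary mixture}. There are three colors $1,2,3$. Each color $c$ has a sign $\chi(c)\in\{\pm1\}$, with $\chi(2)=\chi(3)=-\chi(1)$; both choices of $\chi(1)$ will be used. There are three kinds of particles.
\begin{itemize}
\item A \emph{solvent particle} has a color. Its activity is $a$ for color $1$, and $b$ for each of the colors $2$ and $3$.
\item An \emph{anchor} has a color $c$ and one \emph{port}, named $*$, which carries the sign $\chi(c)$.
\item A \emph{tile particle} has a Wang tile and an \emph{address} in $(\Z/9\Z)^2$. It has one port for each side not labelled $\omega$. The corner occurs only with address $0$ and has an additional port $*$. Every port carries a sign, and the product of the signs of a tile particle is $+1$.
\end{itemize}
Each species of anchor or tile particle has activity $\tau$, and $N_T$ denotes the number of these species. Solvent particles and anchors are called \emph{colored}.

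Identify the four sides with the vectors $\pm e_1,\pm e_2$. The port $e$ of a tile particle with address $p$ \emph{matches} the port $-e$ of a tile particle with address $p+e$ if the two sides have the same label and, for both directions $e'\perp e$, the side $e'$ is labelled $\omega$ in both tiles or in neither. The port $*$ of a corner matches the port $*$ of an anchor. No other ports match.

Let $\delta\geq0$. The exclusion distance of two species is the largest of the following values that applies, and $0$ if none does:
\begin{enumerate}
\item[(R1)] $1$ for two colored particles of different colors;
\item[(R2)] $\delta$ for two solvent particles;
\item[(R3)] $1$ for two anchors, $1$ for two tile particles with the same address, and $1/16$ for any two tile particles;
\item[(R4)] $1/4$ for two particles with matching ports that carry different signs.
\end{enumerate}

In an admissible configuration, two matching ports form a \emph{bond} if their particles are at distance less than $1/4$. By (R3) a port belongs to at most one bond. By (R4) the two ports of a bond have the same sign. A \emph{molecule} is a connected component of the graph formed by the anchors, the tile particles and the bonds. It is \emph{closed} if it is finite and all its ports are bonded. An anchor is \emph{pinned} if its molecule is closed. These notions depend only on the \emph{skeleton} of the configuration, which is obtained by erasing colors and signs.

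\begin{lemma}\label{lem:mol}
\begin{enumerate}
\item[(a)] If an admissible configuration contains a pinned anchor, then $T$ halts and the anchor has sign $+1$.
\item[(b)] If $T$ halts, there are disjoint balls $B_1,\dots,B_n$ of radius $1/64$ and tile species $s_1,\dots,s_n$ such that an anchor of sign $+1$ at the origin, together with one particle of species $s_i$ anywhere in each $B_i$, is an admissible closed molecule.
\item[(c)] For every anchor whose molecule is finite and not closed, there is a set of ports of that molecule, depending only on the skeleton, with the following property. Reversing their signs reverses the sign of this anchor and of no other anchor, and it preserves (R4) and the product of the signs of each tile particle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The anchor is bonded to a corner $x_{00}$. For a tile particle $x$ of the molecule, let $Ex$ and $Nx$ be the particles bonded to its east and north ports, when these ports exist. The partial maps $E$ and $N$ are injective, and $x_{00}$ lies in the range of neither. Since the molecule is finite, the sequences $E^ix_{00}$ and $N^jx_{00}$ terminate, say at $i=k$ and $j=l$.

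By the definition of matching, $Ex$ has a north port if and only if $x$ has one, and likewise for south ports. The same holds for $Nx$ and the east and west ports. If $x$ has both an east and a north port, then $NEx$ and $ENx$ have the same address and are at distance less than $1$. By (R3) they coincide.

Induction on $j$ now shows that $x_{ij}=N^jE^ix_{00}$ is defined for $0\leq i\leq k$ and $0\leq j\leq l$, that $Ex_{ij}=x_{i+1,j}$ for $i<k$, and that the side ports of $x_{ij}$ are exactly those pointing to another site of this rectangle. The tiles of the $x_{ij}$ thus form a framed rectangle, and $T$ halts.

All ports of the $x_{ij}$ are accounted for, and only $x_{00}$ is a corner. So the molecule consists of the $x_{ij}$ and one anchor. The product of the signs of all its ports is $+1$, because they are paired by bonds. Each tile particle contributes $+1$, hence so does the anchor.

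(b) Take a framed rectangle, and give the tile at $(i,j)$ the address $(i,j)$ modulo $9$ and all signs $+1$. Center its ball at $\frac18(i,j,0,\dots,0)$. Neighboring tiles are then at distance less than $1/4$, any two tiles are at distance more than $1/16$, and tiles with equal addresses are at distance more than $1$.

(c) Choose, by a fixed rule, a shortest path of bonds from the anchor to a particle with an unbonded port. Take the two ports of every bond on the path, and the unbonded port. Every tile particle on the path has exactly two chosen ports. The path contains no other anchor, since an anchor has only one port.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mayer}]
Let the mixture $\pm$ consist of the tile particles and one species of anchor, with sign $\pm1$, subject to (R3) and (R4). For a finite skeleton obeying (R3), let $n_\pm$ be the number of admissible choices of signs. Taking all signs $+1$ shows that $n_+\geq1$. If no anchor is pinned, then applying Lemma~\ref{lem:mol}(c) to every anchor gives a bijection, so $n_+=n_-$. If some anchor is pinned, then $T$ halts and $n_-=0$, by Lemma~\ref{lem:mol}(a). In particular $\Xi_\Lambda^+=\Xi_\Lambda^-$ if $T$ does not halt.

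If $T$ halts, let $n$ be the least number such that the $n$-particle skeletons with a pinned anchor have positive Lebesgue measure. It exists by Lemma~\ref{lem:mol}(b). The coefficients of $z^k$ in $\Xi^+_\Lambda$ and $\Xi^-_\Lambda$ agree for $k<n$. By translation invariance, those of $z^n$ differ by at least a positive multiple of $|\Lambda|$ for large cubes $\Lambda$. The coefficients of $z^n$ in the logarithms differ by the same amount, so $b_n^+>b_n^-$.
\end{proof}

\section{Recoloring. Coexistence}\label{sec:recolor}

In this section and the next we study the auxiliary mixture under the assumptions
\begin{equation}\label{eq:small}
0<b\leq a,\qquad 0<N_T\tau\leq\eps,\qquad\delta\leq\eps,\qquad a\delta\leq\eps.
\end{equation}
Here $1/\eps\geq8d$ is a sufficiently large integer that depends only on $d$. The letter $C$ denotes constants that depend only on $d$, and not on $\eps$.

\subsection{Blocks, contours and clusters}
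\emph{Blocks} are the cubes $j+[0,1)^d$, identified with $j\in\Z^d$. Distances between blocks are measured in the maximum norm $|\cdot|_\infty$. Each block is divided into cubic \emph{cells} of side $1/(2d)$. Two blocks, or two cells, are \emph{neighbors} if their closures meet. Paths and connected sets of blocks or cells refer to this relation.

For a finite connected set $K\subset\Z^d$ containing $0$, let $U(K)$ be the set of sites that can be joined to infinity by steps $\pm e_i$ without meeting $K$. The \emph{contour} $\Gamma(K)$ is the set of sites of $U(K)$ that have a neighbor in $K$. It is connected, by~\cite[Lemma~2.23]{kesten}; see also~\cite{timar}. All neighbors of a site of $U(K)\setminus\Gamma(K)$ lie in $U(K)$, so every path from $K$ to infinity meets $\Gamma(K)$. Every axis-parallel line that meets $K$ meets $\Gamma(K)$ on both sides of $K$. Consequently there are at most $C^n$ contours with $n$ sites, and the Loomis--Whitney inequality gives
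\begin{equation}\label{eq:iso}
\#\Gamma(K)\geq(\#K)^{(d-1)/d}.
\end{equation}
The same notions apply to cells.

Join two colored particles if their distance is less than $1$, and call the resulting components \emph{clusters}. By (R1) each cluster has a single color. Colored particles in equal or neighboring cells belong to the same cluster. So at most $C$ clusters are \emph{near} a given cell, by which we mean at distance less than $1$ from it. A cell is \emph{empty} if it contains no colored particle.

\subsection{Recoloring}
We change the colors of whole clusters, as in the random cluster proofs for the Widom--Rowlinson model~\cite{cck,gh}. Let $\Lambda\subset\Lambda'$ be finite unions of blocks. Let $W\subset\X$ consist of the colored particles located in $\Lambda$ and the tile particles located in $\Lambda'$, and fix an admissible boundary condition $\xi$. A cluster is \emph{movable} if it lies in $W$, and so do the molecules of its anchors.

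Let $\mathcal K$ be a finite family of clusters, determined by the positions of the colored particles. A map $\phi:\mathcal K\to\{1,2,3\}$ is \emph{allowed} for $\eta$ if it changes the colors of movable clusters only and changes the sign of no pinned anchor. In that case let $\eta^\phi$ be obtained by giving the clusters the colors $\phi$ and applying Lemma~\ref{lem:mol}(c) to each anchor whose sign changes. The configuration $\eta^\phi$ is admissible and has the same skeleton as $\eta$. The sign reversals are commuting involutions, so restoring the original colors restores $\eta$.

Given the skeleton, the probability of an admissible choice of colors and signs is proportional to $w(\eta)$, the product of the activities of the solvent particles in $W$. Suppose that, for every configuration in an event $F$, it is allowed to give all of $\mathcal K$ the color $c$. Such a configuration is determined by the result and by the original colors. Therefore
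\begin{equation}\label{eq:recolor}
\PP_W^\xi(F)\leq\EE_W^\xi\Bigl[\one_{\{\mathcal K\text{ has color }c\}}\sum_{\phi\text{ allowed}}\one_F(\eta^\phi)\,\frac{w(\eta^\phi)}{w(\eta)}\Bigr].
\end{equation}

The next lemma shows that halting acts as an external field. Let $Y$ record the positions and colors of the colored particles, but not which of them are anchors. If $T$ halts, fix an integer $D\geq3$ such that the balls of Lemma~\ref{lem:mol}(b) lie within distance $D-2$ of the origin; otherwise put $D=0$. From now on $\Lambda'$ contains the $D$-neighborhood of $\Lambda$.

\begin{lemma}\label{lem:pin}
Suppose that $T$ halts. There is $\gamma>0$, depending only on $d$, on $T$ and continuously on $(a,b,\tau)$, with the following property. Under $\PP_W^\xi(\,\cdot\mid Y)$, a given family of clusters with colors of sign $+1$ that meets $k$ blocks of $\Lambda$ has no pinned anchor with probability at most $\e^{-\gamma k}$.
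\end{lemma}

\begin{proof}
Choose particles $y_1,\dots,y_m$ of the family in $\Lambda$, at mutual distances greater than $2D$, with $m\geq k/(4D+3)^d$. Let $A_i$ be the event that some anchor at distance less than $1$ from $y_i$ belongs to a closed molecule contained in the ball $B(y_i,D)$. Such an anchor lies in the cluster of $y_i$.

Condition on $Y$ and on everything else, except the tile particles in $B(y_i,D)$ and whether $y_i$ is an anchor. This determines $A_j$ for all $j\neq i$. The remaining choices have total weight at most $(a+\tau)\e^{|B(0,D)|}$.

If there is another anchor at distance less than $1$ from $y_i$, select it; then $y_i$ is necessarily a solvent particle. Otherwise make $y_i$ an anchor, which violates no rule, and select it. Attach to the selected anchor the molecule of Lemma~\ref{lem:mol}(b), and put no further tile particles in the ball. The result is admissible, because the other tile particles are at distance at least $1$ from the molecule and the other anchors are at distance more than $1/4$ from its corner. These choices realize $A_i$ and have weight at least $\min(b,\tau)(\tau|B_1|)^n$. Hence the conditional probability of $A_i$ is at least
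\[
p=\frac{\min(b,\tau)\,(\tau|B_1|)^n}{(a+\tau)\,\e^{|B(0,D)|}}.
\]
None of the $A_i$ occurs with probability at most $(1-p)^m$. Take $\gamma=p/(4D+3)^d$.
\end{proof}

\subsection{A Peierls estimate}
For $\delta>0$ let $n_\delta$ be the largest number of solvent particles that fit into a block. Call a color $c$ \emph{stable} in each of the following cases:
\begin{enumerate}
\item[(S1)] $c=1$, and either $\chi(1)=+1$ or $T$ does not halt;
\item[(S2)] $c\in\{2,3\}$, $T$ does not halt, and $a=b$;
\item[(S3)] $c\in\{2,3\}$, $T$ halts, $\chi(c)=+1$, $\delta>0$, and $(a/b)^{n_\delta}\leq\e^\gamma$.
\end{enumerate}
Write $a_c$ for the solvent activity of color $c$.

\begin{lemma}\label{lem:peierls}
Let $c$ be stable and let $\mathcal S$ be a set of cells in $\Lambda$. Let $F$ be the event that all cells of $\mathcal S$ are empty and that every cluster near one of them is movable or has color $c$. Then $\PP_W^\xi(F)\leq(C/a_c)^{\#\mathcal S}$.
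\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of clusters near a cell of $\mathcal S$. By Lemma~\ref{lem:mol}(a), on $F$ it is allowed to give all of $\mathcal K$ the color $c$. Let $F'$ be the event that the cells of $\mathcal S$ are empty and $\mathcal K$ has color $c$. It is determined by $Y$. We claim that
\begin{equation}\label{eq:FF}
\PP_W^\xi(F)\leq C^{\#\mathcal S}\,\PP_W^\xi(F').
\end{equation}
The sum in~\eqref{eq:recolor} has at most $C^{\#\mathcal S}$ terms, and the integrand vanishes outside $F'$. In cases (S1) and (S2) each term is at most $1$. In case (S3), suppose that the clusters to which $\phi$ assigns color $1$ meet $k$ blocks. Then $w(\eta^\phi)/w(\eta)\leq(a/b)^{n_\delta k}\leq\e^{\gamma k}$. For $\phi$ to be allowed, these clusters must lie in $\Lambda$ and have no pinned anchor. By Lemma~\ref{lem:pin}, each term has conditional expectation at most $1$ given $Y$. This proves~\eqref{eq:FF}.

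On $F'$ we may insert one solvent particle of color $c$ anywhere in the concentric cube of side $1/(4d)$ of each cell of $\mathcal S$, since $\delta\leq1/(8d)$. Repeated use of~\eqref{eq:gnz} gives
\[
1\geq\PP_W^\xi(\text{each cell of $\mathcal S$ has exactly one colored particle})\geq\bigl(a_c(4d)^{-d}\bigr)^{\#\mathcal S}\,\PP_W^\xi(F').\qedhere
\]
\end{proof}

\begin{prop}\label{prop:coex}
Assume~\eqref{eq:small}. If $b\geq1/\eps$ and the colors $2$ and $3$ are stable, then the auxiliary mixture has at least two Gibbs measures.
\end{prop}

\begin{proof}
For $c\in\{2,3\}$ let $\xi$ consist of one solvent particle of color $c$ at the center of every cell outside $\Lambda$. Then all clusters of other colors are movable. Suppose that the cell of the origin contains no particle of color $c$. Then it is empty, or its connected component of non-empty cells is finite and has a contour of empty cells. By Lemma~\ref{lem:peierls} this has probability at most $\sum_{n\geq1}(C\eps)^n\leq1/4$.

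Letting $\Lambda\uparrow\R^d$ along a subsequence, we obtain a Gibbs measure under which this cell contains a particle of color $c$ with probability at least $3/4$. A cell cannot contain two colors, so the measures obtained for $c=2$ and $c=3$ differ.
\end{proof}

\section{Infinite clusters. Uniqueness}\label{sec:unique}

\begin{prop}\label{prop:unique}
Assume~\eqref{eq:small}. The auxiliary mixture has exactly one Gibbs measure in each of the following cases:
\begin{enumerate}
\item[(U1)] $b\leq\eps$;
\item[(U2)] $a\geq1/\eps$, $T$ does not halt, and $a>b$;
\item[(U3)] $a\geq1/\eps$, $T$ halts, and $\chi(1)=+1$.
\end{enumerate}
\end{prop}

No translation invariance is assumed, and there is no lower bound on $a-b$ or on $\gamma$. For lattice systems, uniqueness statements of this kind belong to Pirogov--Sinai theory~\cite{lm}. We give a direct proof.

Call a cluster \emph{foreign} if its color is not $1$. In the next two lemmas we assume (U2) or (U3), so that color $1$ is stable, and we fix a Gibbs measure $\PP$. Let $M^0$ be the set of blocks that meet an infinite foreign cluster.

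The expected number of paths of bonds with $n$ particles that start in a given block is at most $(N_T\tau)^n$. Hence all molecules are finite almost surely, and every finite cluster is movable once $\Lambda$ is large. Lemma~\ref{lem:peierls} with $\Lambda\uparrow\R^d$ shows that, for every finite set $\mathcal S$ of cells,
\begin{equation}\label{eq:peierls}
\PP\bigl(\text{the cells of $\mathcal S$ are empty and no infinite foreign cluster is near them}\bigr)\leq(C\eps)^{\#\mathcal S}.
\end{equation}

\begin{lemma}\label{lem:density}
Almost surely, $\#(M^0\cap[-L,L]^d)=o(L^d)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the unions of the blocks with $|j|_\infty\leq L$ and $|j|_\infty\leq L+D$. Consider only the colored particles in $\Lambda$, and let $\mathcal K$ be the family of their clusters that meet a block with $|j|_\infty=L$. Then $\#\mathcal K\leq CL^{d-1}$. For $\alpha>0$ let $F_L$ be the event that the foreign members of $\mathcal K$ have solvent particles in at least $\alpha L^d$ blocks.

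Every particle in $\Lambda$ of an infinite cluster belongs to a member of $\mathcal K$. By (R3), every anchor of an infinite cluster is joined to a solvent particle. So, outside $F_L$, the set $M^0$ has at most $3^d\alpha L^d$ blocks with $|j|_\infty<L$. By the Borel--Cantelli lemma it suffices to show that $\sum_L\PP(F_L)<\infty$ for each $\alpha$.

Apply~\eqref{eq:void} to the particles outside $W$ that are located within distance $1$ of $\Lambda'$. This gives $\PP(F_L)\leq\e^{O(L^{d-1})}\PP_W(F_L)$, where the implied constant may depend on all parameters except $L$. Next use~\eqref{eq:recolor} with $c=1$. The sum has at most $3^{CL^{d-1}}$ terms. In case (U2) each term is at most $(b/a)^{\alpha L^d}$. In case (U3) each term is at most $1$, and it vanishes unless the recolored clusters meet at least $\alpha L^d$ blocks and have no pinned anchor. By Lemma~\ref{lem:pin} its conditional expectation given $Y$ is at most $\e^{-\gamma\alpha L^d}$. In both cases the volume term dominates, and $\PP(F_L)$ is summable.
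\end{proof}

An infinite set of density zero has narrow necks. Cutting a neck is cheap, and afterwards~\eqref{eq:peierls} applies to the piece that was cut off.

\begin{lemma}\label{lem:noinf}
Almost surely, there is no infinite foreign cluster.
\end{lemma}

\begin{proof}
Translates of Gibbs measures are Gibbs measures, so it is enough to prove that $\PP(0\in M^0)=0$.

\emph{Step 1: Narrow necks.} Suppose that $0\in M^0$. Let $M$ be the set of blocks within distance $2$ of $M^0$, and let $M_r$ be the connected component of $0$ in $M\cap[-r,r]^d$. Put
\[
V_r=\#M_r\geq r,\qquad S_r=\{j\in M_r:|j|_\infty=r\},\qquad\theta=\min\Bigl(\frac1{3a+1},\frac1{2\cdot11^d}\Bigr).
\]
Since $\#S_r\leq V_r-V_{r-1}$, concavity gives
\[
V_r^{1/d}-V_{r-1}^{1/d}\geq\frac{\#S_r}{d\,V_r^{(d-1)/d}}.
\]
By Lemma~\ref{lem:density}, $V_r^{1/d}=o(r)$ almost surely. So there are infinitely many $r$ with $\#S_r\leq\theta V_r^{(d-1)/d}$. Fix such an $r$, and put $\Gamma=\Gamma(M_r)$, $S=S_r$ and $n=\#\Gamma$. By~\eqref{eq:iso}, $\#S\leq\theta n$ and $n\geq r^{(d-1)/d}$. Every block of $S$ has a neighbor in $\Gamma$.

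Delete all particles in the blocks of $S$. Afterwards no infinite foreign cluster meets $M_r$. Indeed, an infinite path in such a cluster would pass through neighboring blocks of $M^0$, and the first of them with $|j|_\infty=r$ would belong to $S$.

\emph{Step 2: Empty cells along the contour.} At least $n/2$ blocks $j\in\Gamma$ have distance greater than $5$ from $S$. Take one of them and a neighbor $i\in M_r$. As $i\notin S$, we have $|j|_\infty\leq r$. Since $j\notin M_r$, it follows that $j\notin M$.

Choose $k\in M^0$ with $|k-i|_\infty\leq2$. The cube $k+[-2,2]^d$ lies in $M$, contains $i$ and misses $S$. It therefore lies in $M_r$. Choose a neighbor $k'$ of $k$ with $|k'-j|_\infty\leq2$. Then $k'\notin M^0$. Some cell of $k$ or $k'$ is empty, since otherwise all colored particles in these two blocks would belong to one cluster. Every particle at distance less than $1$ from this cell lies in a block of $k+[-2,2]^d\subset M_r$. So after the deletion no infinite foreign cluster is near the cell.

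A cell arises from at most $7^d$ blocks $j$. We thus obtain a set $\mathcal S$ of at least $n/(2\cdot7^d)$ such cells, in blocks within distance $3$ of $\Gamma$.

\emph{Step 3: Union bound.} For given $n$ there are at most $C^n$ triples $(\Gamma,S,\mathcal S)$ as above. Fix one. Consider the event that, after deleting the particles in $S$, the cells of $\mathcal S$ are empty and no infinite foreign cluster is near them. It is determined by the particles outside $S$. The total activity is at most $3a+1$, so by~\eqref{eq:void} and~\eqref{eq:peierls} its probability is at most
\[
\e^{(3a+1)\theta n}(C\eps)^{n/(2\cdot7^d)}\leq\e^n(C\eps)^{n/(2\cdot7^d)}.
\]
If $\eps$ is small in terms of $d$, the sum over all $n$ and all triples is finite. Almost surely only finitely many of these events occur. But on $\{0\in M^0\}$, Steps 1 and 2 almost surely produce infinitely many.
\end{proof}

We finish with an agreement percolation argument of the kind surveyed in~\cite{ghm}.

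\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\eta$ and $\eta'$ be independent samples of two Gibbs measures. A block is \emph{clean} if, in both samples, it contains only solvent particles of color $1$, each at distance at least $\delta$ from its boundary. For a finite set $\Delta$ of blocks, let $\partial^-\Delta$ consist of the blocks of $\Delta$ with a neighbor outside $\Delta$, and $\partial^+\Delta$ of the blocks outside $\Delta$ with a neighbor in $\Delta$. Call $\Delta$ \emph{sealed} if all blocks of $\partial^-\Delta\cup\partial^+\Delta$ are clean.

\emph{Step 1: Almost surely every box lies in a sealed set.} We distinguish two types of defects of a block in one sample. The first is the presence of an anchor, a tile particle, or a solvent particle at distance less than $\delta$ from the boundary. The second is, in case (U1), the presence of a solvent particle of color $2$ or $3$. In the other cases it is the presence of an empty cell.

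For each type and each sample, $k$ given blocks all have the defect with probability at most $(C\eps)^k$. For empty cells this follows from~\eqref{eq:peierls} and Lemma~\ref{lem:noinf}. For the other defects it follows from the bound on factorial moment measures.

Call a block \emph{bad} if it or one of its neighbors has a defect in one of the samples, and \emph{good} otherwise. If $k$ given blocks are bad, then at least $k/(4\cdot3^d)$ of the at most $3^dk$ blocks within distance $1$ of them have the same type of defect in the same sample. So this has probability at most $\eps_1^k$, where $\eps_1$ depends only on $d$ and $\eps$ and tends to $0$ with $\eps$. In particular, all connected sets of bad blocks are finite almost surely.

Let $K$ be the connected component of $0$ in the union of $[-n,n]^d$ and the bad blocks. It is finite, and $\Gamma(K)$ is a connected set of good blocks. In case (U1), all blocks within distance $1$ of $\Gamma(K)$ are clean. In the other cases let $G$ be the connected component of good blocks that contains $\Gamma(K)$. If $G$ is finite, then $\Gamma(K\cup G)$ is a contour of at least $n$ blocks, all of them bad. The probability of this tends to $0$ as $n\to\infty$. If $G$ is infinite, then in each sample the particles in the blocks within distance $1$ of $G$ belong to an infinite cluster. By Lemma~\ref{lem:noinf} they have color $1$, so these blocks are clean.

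Thus, with probability tending to $1$, the connected component of $0$ in $\Z^d\setminus\Gamma(K)$ is a sealed set containing $[-n,n]^d$. This proves the claim of Step 1.

\emph{Step 2: The two measures agree.} Fix $n<L$. A union of sealed sets is sealed. So if there is a sealed set between $[-n,n]^d$ and $[-L,L]^d$, there is a largest one, $\Delta^*$.

For $\Delta'\supset\Delta$, the blocks of $\partial^-\Delta'\cup\partial^+\Delta'$ lie outside $\Delta$ or in $\partial^-\Delta$. Hence $\{\Delta^*=\Delta\}$ is the intersection of the event that $\partial^-\Delta$ is clean with an event determined outside $\Delta$. When $\Delta$ is sealed, in each sample every particle in $\Delta$ is compatible with every particle outside. Conditionally on $\Delta^*=\Delta$, the restrictions of $\eta$ and $\eta'$ to $\Delta$ therefore have the same law. It is the Gibbs distribution in $\Delta$ with empty boundary conditions, conditioned on $\partial^-\Delta$ being clean.

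It follows that the total variation distance between the two measures in $[-n,n]^d$ is at most the probability that $\Delta^*$ does not exist. By Step 1 this tends to $0$ as $L\to\infty$.
\end{proof}

\section{Depletion. Reduction to a single activity}\label{sec:depletion}

It remains to produce suitable functions $a(z)$, $b(z)$ and $\tau(z)$ from one common activity. We add ideal depletants, as in the model of Asakura and Oosawa~\cite{ao}, so small that they can be integrated out exactly. Let $v_d$ be the volume of the unit ball.

\begin{lemma}\label{lem:depletion}
Consider a finite or polydisperse mixture with a set $\mathcal D$ of \emph{depletant} species, all mutual exclusion distances within $\mathcal D$ being $0$. Let $\M_0$ be the set of the remaining marks. Assume that:
\begin{enumerate}
\item[(i)] the exclusion distance between $m\in\M_0$ and a depletant of species $i$ is a number $r_i(m)$, and $\sigma(m,m')\geq r_i(m)+r_i(m')$ whenever both terms on the right are positive;
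\item[(ii)] on $\M_0$, the distance $\sigma(m,m')$ depends only on $\pi(m)$ and $\pi(m')$, for a measurable map $\pi$ onto a finite set $S_0$.
\end{enumerate}
Then $\mathscr G(z)$ is in bijection with the set of Gibbs measures of the mixture with species $s\in S_0$ and activities
\[
\int_{\pi^{-1}(s)}\tilde z(m)\,\nu(\dd m),\qquad\text{where}\quad\tilde z(m)=z\exp\Bigl(-zv_d\sum_{i\in\mathcal D}r_i(m)^d\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_0+\zeta$, where $\zeta$ consists of the depletants. By Mecke's characterization of the Poisson process~\cite[Theorem~4.1]{lp}, equation~\eqref{eq:gnz} for depletants says exactly the following. Given $\eta_0$, the depletant species are independent Poisson processes, species $i$ having intensity $z$ outside the balls $B(x,r_i(m))$, $(x,m)\in\eta_0$.

Assume this, and let $(x,m)$ with $m\in\M_0$ be compatible with $\eta_0$. By (i), for each $i$ its ball does not overlap those of $\eta_0$. So it is compatible with $\zeta$ with conditional probability $\tilde z(m)/z$. Conditionally on this event, $\zeta$ is the Poisson process belonging to $\eta_0+\delta_{(x,m)}$. Hence~\eqref{eq:gnz} for marks in $\M_0$ holds if and only if $\eta_0$ is Gibbs with activity $\tilde z$.

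Finally, by (ii) and the form of $\PP_W^\xi$, the process $\eta_0$ is Gibbs if and only if two conditions hold: its image under $\pi$ is Gibbs with the stated activities, and given this image the marks are independent, with laws proportional to $\tilde z\,\dd\nu$ on the fibers of $\pi$.
\end{proof}

We apply the lemma with the auxiliary mixture as $S_0$. Put $\beta_0=N_T/\eps$. Given a rational $r\in(0,1/32]$, compute an integer $M$ such that $\beta=Mv_dr^d\in[\beta_0,2\beta_0]$, and write
\[
t=\e^{-\beta z}\in(0,1).
\]
Depletants come in groups of $M$ species. Solvent particles, anchors and tile particles use disjoint collections of groups. By (R2) and (R3), condition (i) holds for all distances up to $r$, provided that $2r\leq\delta$ or the solvent uses no depletants.

Each auxiliary species is replaced by finitely many copies. A copy that excludes $j\geq0$ groups at distance $r$ contributes $zt^j$ to the activity of that species. A copy that excludes one group at distance $ru$, where $u$ is its size, contributes
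\[
z\int_0^1\e^{-\beta zu^d}\,d\,u^{d-1}\,\dd u=\frac{1-t}\beta.
\]
We can thus realize $a$, $b$ and $\tau$ as any non-zero combinations of these functions with non-negative integer coefficients. The mixture is finite if $(1-t)/\beta$ is not used. Both $zt$ and $(1-t)/\beta$ are at most $1/\beta_0$, so either choice for $\tau$ gives $N_T\tau\leq\eps$. Since $\eps$ is a fixed rational number, all choices below are computable from $T$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\chi(1)=-1$, $K=4\beta_0/\eps$, $K'=2K/\eps^2$, $\delta=2r=\eps/(K+K')$, and
\[
\tau=\frac{1-t}\beta,\qquad b=K\,\frac{1-t}\beta,\qquad a=b+K'zt.
\]
Then~\eqref{eq:small} holds and $a>b$, for all $z>0$. If $t\leq1/2$, then $a\geq b\geq1/\eps$. If $t\geq1/2$, then $b\leq Kz$ and $a\geq K'z/2\geq b/\eps^2$. So for every $z$ we have $b\leq\eps$ or $a\geq1/\eps$. If $T$ does not halt, case (U1) or (U2) of Proposition~\ref{prop:unique} applies at every activity.

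Suppose that $T$ halts. As $z\to\infty$, the triple $(a,b,\tau)$ converges to $(K,K,1)/\beta$. Hence $a/b\to1$, while $\gamma$ has a positive limit. So (S3) holds for all large $z$, and Proposition~\ref{prop:coex} applies. Lemma~\ref{lem:depletion} transfers both conclusions to the polydisperse mixture.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In both parts take $\chi(1)=+1$ and $\tau=zt$, and use Lemma~\ref{lem:depletion} as before.

(a) Let $K=32\beta_0/\eps$, choose an integer $k$ with $(13/12)^k\geq\eps^{-2}$, and put $\delta=2r=\eps/(5^kK)$ and
\[
a=Kzt\,(1+4t^2)^k,\qquad b=Kzt\,(4t)^k.
\]
Then~\eqref{eq:small} holds, and $a=b$ exactly when $t=1/2$. If $1/4\leq t\leq3/4$, then $z\geq1/(8\beta_0)$ and $a\geq1/\eps$. For all other $t$ we have $(1+4t^2)/(4t)\geq13/12$, so $a\geq b/\eps^2$. Again $b\leq\eps$ or $a\geq1/\eps$ for every $z$.

If $T$ halts, (U1) or (U3) applies at every activity. If $T$ does not halt, (U1) or (U2) applies whenever $t\neq1/2$. At $t=1/2$ we have (S2) and $b\geq1/\eps$, so Proposition~\ref{prop:coex} applies.

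(b) Take $\delta=0$, $r=1/32$ and $a=b=z/\eps$, so that the solvent uses no depletants. Then~\eqref{eq:small} holds. For $z\geq1$, case (U3) applies if $T$ halts. Otherwise (S2) holds and Proposition~\ref{prop:coex} applies.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:wang}}\label{app:wang}

We use the standard simulation of a machine by tiles; see for example~\cite{veb}. We may assume that $T$ has a one-sided tape whose left end it never leaves, and that its head moves at every step. Let $q_0$ be the initial state, $h$ the halting state and $\sqcup$ the blank symbol. We list the labels of a tile in the order south, north, west, east. Below, $g$ and $g'$ range over tape symbols, $q$ and $q'$ range over states, and $\iota$ and $\circ$ are further labels. The tiles are:
\begin{itemize}
\item the bottom tiles $(\omega,(q_0,\sqcup),\omega,\iota)$, $(\omega,\sqcup,\iota,\iota)$ and $(\omega,\sqcup,\iota,\omega)$;
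\item the copying tiles $(g,g,\circ,\circ)$;
\item for each transition from $(q,g)$ to $(q',g')$, the tile $((q,g),g',\circ,\overrightarrow{q'})$ if the head moves right, and the tile $((q,g),g',\overleftarrow{q'},\circ)$ if it moves left;
\item the receiving tiles $(g,(q,g),\overrightarrow q,\circ)$ and $(g,(q,g),\circ,\overleftarrow q)$;
\item the top tiles $(g,\omega,\circ,\circ)$ and $((h,g),\omega,\circ,\circ)$;
\item all tiles obtained from these by replacing some labels $\circ$ with $\omega$.
\end{itemize}
The first bottom tile is the only corner. In a framed rectangle, the north labels of the first row spell the initial configuration of $T$. Each further row except the last performs exactly one step, and the last row can be placed only if the state is $h$. So $T$ halts. Conversely, a halting computation, written on a long enough piece of tape, gives a framed rectangle. \qed

\end{document}
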